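\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Mol}{\operatorname{Mol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lipschitz-free spaces of maximal volume product]{A short proof that Lipschitz-free balls of maximal volume product are simplicial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Finite metric space, Volume product, Lipschitz-free space, Simplicial polytope, Hanner polytope}

\subjclass[2020]{Primary: 52A38; Secondary: 52A21, 52A40, 05C12}

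\begin{abstract}
Alexander, Fradelizi, Garc\'ia-Lirola and Zvavitch proved that a metric space $M$ which maximizes the volume product of the Lipschitz-free ball $B_{\FF(M)}$, for a given number of points, has only strict triangle inequalities, and that $B_{\FF(M)}$ is then simplicial. We obtain both conclusions at once, for every local maximizer, by varying a single distance. If either conclusion fails, the volume of the ball has a convex corner along this variation while the volume of its polar is differentiable. As complements, we show that maximizers exist and we shorten the same authors' description of $\ell_\infty$-sums and Hanner polytopes among these balls.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{a_0,\dots,a_n\}$ be a finite set with a metric $d$ and a base point $a_0$, and write $d_{i,j}=d(a_i,a_j)$. The real functions on $M$ that vanish at $a_0$, normed by their Lipschitz constant, form the space $\Lip_0(M)$. Its dual is the Lipschitz-free space $\FF(M)$; see \cite{We} for the general theory. We regard both spaces as $\RR^n$, with standard basis $e_1,\dots,e_n$, and we put $e_0=0$. The \emph{molecules} of $M$ are the $n(n+1)$ distinct vectors
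\[
m_{i,j}=\frac{e_i-e_j}{d_{i,j}},\qquad i\neq j,
\]
and $\Mol(M)$ is the set of all of them. With $K^\circ=\{y:\langle x,y\rangle\le 1\text{ for all }x\in K\}$, the two unit balls are
\[
B_{\FF(M)}=\conv(\Mol(M)),\qquad B_{\Lip_0(M)}=B_{\FF(M)}^\circ .
\]
A convex body $K$ is called symmetric if $K=-K$. Its \emph{volume product} is then $\PP(K)=|K|\,|K^\circ|$, where $|\cdot|$ stands for volume, and it is a linear invariant. We put $\PP(M)=\PP(M,d)=\PP(B_{\FF(M)})$. Changing the base point or rescaling $d$ transforms the balls linearly, so it does not affect $\PP(M)$.

This quantity was studied by Alexander, Fradelizi, Garc\'ia-Lirola and Zvavitch \cite{AFGZ}. Our main purpose is to give a simple proof of the following theorem of theirs \cite[Section~5.1]{AFGZ}.
\begin{quote}
\emph{If $\PP(M)$ is maximal among metric spaces with $n+1$ points, then every triangle inequality between distinct points of $M$ is strict, and every facet of $B_{\FF(M)}$ is a simplex.}
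\end{quote}
In the terminology of Gordon and Petrov \cite{GP}, maximizers are \emph{generic} metrics.

The proof in \cite{AFGZ} has two stages. In the first, a point is added beyond a face of arbitrary dimension. The new polytope and its truncated polar are described, and the loss of polar volume is estimated by Steiner's formula. This gives the strict triangle inequalities, which in turn allow every distance to be decreased. The second stage invokes the argument of Alexander, Fradelizi and Zvavitch \cite[Theorem~3.4]{AFZ}. There one computes the first variation of the volume product at each vertex, sums the resulting inequalities, and counts vertex--facet incidences in two ways.

We use neither stage. In Section~\ref{sec:graphs} we recall that, thanks to the shortest path metric, a pair of opposite molecules can be moved radially, inwards as well as outwards, without leaving the class of Lipschitz-free balls. In Section~\ref{sec:product} we move one such pair, taken from a facet that contains more than $n$ molecules. The volume has a convex corner and the polar volume has none, so their product is not at a maximum. No other vertex is moved, and the derivative of the polar volume is never evaluated. The whole proof consists of Lemma~\ref{lem:weights}, Lemma~\ref{lem:corner} and the argument given for Theorem~\ref{th:main}.

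The individual ingredients have a history. Radial motions of a vertex were applied to the volume product in \cite{MR,AFZ}, and the convexity of the volume under such motions goes back to Rogers and Shephard \cite{RS}. The closest observation is due to Ivanov \cite[Section~5]{Iv}. While studying projections of the cross-polytope, he noted that the volume is piecewise affine under this motion and has a corner when the vertex lies on a facet that is not a simplex. He then proved simpliciality in his problem by a summation over all vertices. The smoothness of the polar volume is an instance of the classical differentiability of the volume of a polytope in its support numbers (see \cite{Sc}). What we add is to play these two facts against each other, for molecules that need not be vertices. We prove both in the form needed.

The rest of the paper is not used in that proof. The theorem above takes a maximizer as given, and we show in Section~\ref{subsec:exist} that there is one. In Section~\ref{sec:decom} we give a short proof of the results of \cite[Section~3]{AFGZ} on $\ell_\infty$-sums and Hanner polytopes, which concern the minimum of $\PP(M)$.

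\section{Relationship to weighted graphs}\label{sec:graphs}

The triangle inequality places no restriction on the polytopes under consideration, as the following standard fact shows.

\begin{lemma}\label{lem:weights}
Give the edges of the complete graph on $M$ arbitrary weights $w_{i,j}=w_{j,i}>0$, and let $\rho$ be the resulting shortest path metric. Then
\[
\conv\left\{\frac{e_i-e_j}{w_{i,j}}: i\neq j\right\}=B_{\FF(M,\rho)}.
\]
\end{lemma}

\begin{proof}
It suffices to compare the polars. If $|f(a_i)-f(a_j)|\le w_{i,j}$ for all $i\ne j$, then summing along paths shows that $f$ is $1$-Lipschitz for $\rho$. The converse holds because $\rho_{i,j}\le w_{i,j}$.
\end{proof}

We record two immediate properties of molecules. First, $m_{i,j}$ lies on the boundary of $B_{\FF(M)}$, since $f=d(\cdot,a_j)-d_{0,j}$ belongs to $B_{\Lip_0(M)}$ and $\langle f,m_{i,j}\rangle=1$. Second, for distinct $i,j,k$,
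\begin{equation}\label{eq:segment}
d_{i,j}=d_{i,k}+d_{k,j}\quad\Longrightarrow\quad
m_{i,j}=\frac{d_{i,k}}{d_{i,j}}\,m_{i,k}+\frac{d_{k,j}}{d_{i,j}}\,m_{k,j},
\end{equation}
so in this case $m_{i,j}$ lies in the open segment between $m_{i,k}$ and $m_{k,j}$.

\section{Maximal values of the volume product}\label{sec:product}

\subsection{The maximal case}

The key lemma does not involve metric spaces.

\begin{lemma}\label{lem:corner}
Let $L\subset\RR^n$ be a symmetric polytope with non-empty interior. Let $x$ be a point of the affine hull of a facet of $L$, and assume that $x$ is not a vertex of $L$. Put $K_t=\conv(L,tx,-tx)$ for $t>0$. Then $t\mapsto\PP(K_t)$ does not have a local maximum at $t=1$.
\end{lemma}

\begin{proof}
Write $V(t)=|K_t|$ and $W(t)=|K_t^\circ|$.

\emph{The function $V$ has a convex corner at $1$.} Since $0\in L$, the body $K_t$ is the union of $\conv(L,tx)$ and $\conv(L,-tx)$. These two sets meet only in $L$. Indeed, a common point $p$ satisfies $p-\lambda x\in L$ and $p+\mu x\in L$ for some $\lambda,\mu\ge0$. For each facet $F$ of $L$, let $y_F$ be the vector with $\langle\cdot,y_F\rangle=1$ on $F$. One obtains $\conv(L,tx)$ from $L$ by attaching a pyramid with apex $tx$ to each facet $F$ with $t\langle x,y_F\rangle>1$. The height of this pyramid is $t\langle x,y_F\rangle-1$ times that of $\conv(0,F)$. Hence
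\[
V(t)=|L|+2\sum_F|\conv(0,F)|\,\max\{t\langle x,y_F\rangle-1,\,0\}.
\]
The terms with $\langle x,y_F\rangle\ne1$ are affine near $t=1$. The terms with $\langle x,y_F\rangle=1$ have slope zero to the left of $1$ and positive slope to the right, and by hypothesis there is at least one of them. So $V'(1^+)>V'(1^-)$.

\emph{The function $W$ is differentiable at $1$.} Let $H_s=\{y:\langle x,y\rangle=s\}$, and let $A(s)$ be the $(n-1)$-dimensional measure of $L^\circ\cap H_s$. As $K_t^\circ=\{y\in L^\circ:|\langle x,y\rangle|\le 1/t\}$, we have
\[
W(t)=\frac{2}{\|x\|_2}\int_0^{1/t}A(s)\,ds,
\qquad
A(s)=\int_{H_1}\mathbf 1_{L^\circ}\Big(y+(s-1)\frac{x}{\|x\|_2^2}\Big)\,dy .
\]
Since $x$ is not a vertex of $L$, the hyperplane $H_1$ contains no facet of $L^\circ$. Thus almost every point of $H_1$ lies off the boundary of $L^\circ$. By dominated convergence $A$ is continuous at $1$, and so $W'(1)$ exists.

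It follows that
\[
(VW)'(1^+)-(VW)'(1^-)=W(1)\big(V'(1^+)-V'(1^-)\big)>0,
\]
whereas a local maximum would require $(VW)'(1^+)\le0\le(VW)'(1^-)$.
\end{proof}

We call $d$ a \emph{local maximizer} if $\PP(M,d')\le\PP(M,d)$ for all metrics $d'$ on $M$ close enough to $d$. Every global maximizer is of course a local one.

\begin{theorem}\label{th:main}
Let $d$ be a local maximizer on $M=\{a_0,\dots,a_n\}$. Then $B_{\FF(M)}$ is simplicial, and $d_{i,j}<d_{i,k}+d_{k,j}$ whenever $i,j,k$ are distinct.
\end{theorem}

\begin{proof}
Let $F$ be a facet of $B_{\FF(M)}$. It is the convex hull of the molecules it contains, and its affine hull misses the origin. So it contains $n$ linearly independent molecules. We claim that it contains no other.

Suppose that $x=m_{i,j}$ is a further molecule in $F$, and set $L=\conv(\Mol(M)\setminus\{x,-x\})$. Since $-x\notin F$, the symmetric polytope $L\subset B_{\FF(M)}$ still contains the $n$ chosen molecules. Therefore $L$ has non-empty interior, and the affine hull of $F$, which contains $x$, is also the affine hull of a facet of $L$. Moreover, $x$ is not a vertex of $L$, because it is not among the points generating $L$. Thus Lemma~\ref{lem:corner} applies to $K_t=\conv(L,tx,-tx)$.

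Now replace the single weight $d_{i,j}$ by $d_{i,j}/t$, and let $d^t$ be the shortest path metric for the new weights. By Lemma~\ref{lem:weights}, $K_t=B_{\FF(M,d^t)}$. Since $\min\{1,1/t\}\,d\le d^t\le\max\{1,1/t\}\,d$, we have $d^1=d$ and $d^t\to d$ as $t\to1$. Hence $\PP(K_t)$ has a local maximum at $t=1$. This contradicts Lemma~\ref{lem:corner} and proves the claim.

So the molecules in any facet are linearly independent, and every facet is a simplex. Finally, suppose that $d_{i,j}=d_{i,k}+d_{k,j}$ for distinct $i,j,k$. The boundary point $m_{i,j}$ lies in some facet. By \eqref{eq:segment}, this facet also contains $m_{i,k}$ and $m_{k,j}$, and the three molecules are linearly dependent. This is impossible.
\end{proof}

\begin{remark}
The same argument, with the vertex set in place of $\Mol(M)$, shows that a maximizer of $\PP$ among symmetric polytopes with at most $m$ vertices is simplicial. This is the symmetric version of \cite[Theorem~3.4]{AFZ}.
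\end{remark}

\subsection{Existence of maximizers}\label{subsec:exist}

For pointed metric spaces $C$ and $N$, let $C\diamond N$ be their union with the base points identified to a point $c$, where $d(u,v)=d(u,c)+d(c,v)$ for $u\in C$ and $v\in N$. Then $B_{\Lip_0(C\diamond N)}=B_{\Lip_0(C)}\times B_{\Lip_0(N)}$. If $C$ has $k+1$ points and $N$ has $n-k+1$ points, the usual formula for the volume of an $\ell_1$-sum gives
\begin{equation}\label{eq:diamond}
\PP(C\diamond N)=\binom nk^{-1}\PP(C)\,\PP(N).
\end{equation}

\begin{proposition}
For each $n\ge1$, the supremum of $\PP(M)$ over metric spaces with $n+1$ points is attained.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $\lambda^{-1}d\le d'\le\lambda d$, then comparing the balls gives
\begin{equation}\label{eq:cont}
\lambda^{-2n}\le\PP(M,d')/\PP(M,d)\le\lambda^{2n}.
\end{equation}
Take a maximizing sequence of metrics $d^r$ on $M$, each of diameter $1$. Passing to a subsequence, we may assume that it converges to a pseudometric $d$. If $d$ is a metric, it is a maximizer by \eqref{eq:cont}.

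Otherwise there is $c\in M$ for which $C=\{u:d(u,c)=0\}$ has at least two points. Also $C\ne M$, because $d$ has diameter $1$. Put $N=(M\setminus C)\cup\{c\}$, and let $\rho^r$ be the metric on $M$ given by $(C,d^r)\diamond(N,d^r)$, glued at $c$. The metrics $\rho^r$ and $d^r$ differ only on pairs $u\in C$, $v\notin C$, and on such a pair both tend to $d(c,v)>0$. By \eqref{eq:cont}, $(\rho^r)$ is also a maximizing sequence. By induction there are maximizers $C'$ and $N'$ with the same cardinalities as $C$ and $N$. Then \eqref{eq:diamond} gives $\PP(M,\rho^r)\le\PP(C'\diamond N')$ for all $r$, so $C'\diamond N'$ attains the supremum.
\end{proof}

\section{Decompositions and Hanner polytopes}\label{sec:decom}

The \emph{canonical graph} $G(M)$ joins $a_i$ to $a_j$, by an edge of length $d_{i,j}$, when $d_{i,j}<d_{i,k}+d_{k,j}$ for all $k\notin\{i,j\}$. It is connected, and its shortest path metric is $d$. For $e=\{a_i,a_j\}$ we write $\pm m_e$ for $\pm m_{i,j}$.

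The vertices of $B_{\FF(M)}$ are exactly the vectors $\pm m_e$ with $e$ an edge of $G(M)$ \cite{AG}. Indeed, the other molecules are excluded by \eqref{eq:segment}. If $\{a_i,a_j\}$ is an edge, doubling its weight in Lemma~\ref{lem:weights} gives a metric with $\rho_{i,j}>d_{i,j}$. The ball of this metric omits $\pm m_{i,j}$ and contains all the other molecules, so $\pm m_{i,j}$ are vertices.

In this section we identify $\RR^n$ with the space of functions on $M$ with sum zero, so that $m_{i,j}=(\delta_{a_i}-\delta_{a_j})/d_{i,j}$. The molecules of a forest are linearly independent, and those of a cycle satisfy a linear relation in which no coefficient vanishes.

\subsection{$\ell_\infty$-sums}

By a \emph{$k$-web}, $k\ge2$, we mean a complete bipartite graph $K_{2,k}$ whose edges all have the same length. Consider a $k$-web with parts $\{a,b\}$ and $\{z_1,\dots,z_k\}$ and edge length $\ell$. The vectors
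\[
y=\frac{\delta_a-\delta_b}{2\ell},\qquad x_r=\frac{\delta_a+\delta_b-2\delta_{z_r}}{2\ell}\quad(1\le r\le k)
\]
are linearly independent, and the molecules of its edges are $\pm y\pm x_r$. Their convex hull is therefore
\begin{equation}\label{eq:web}
\conv\{\pm x_1,\dots,\pm x_k\}+[-y,y],
\end{equation}
a copy of the unit ball of $\ell_1^k\oplus_\infty\RR$. In \cite{AFGZ} the converse is derived from a classification of the centrally symmetric faces of $B_{\FF(M)}$. Looking at $4$-cycles is enough.

\begin{lemma}\label{lem:web}
Let $E$ be a set of edges of $G(M)$ with $\conv\{\pm m_e:e\in E\}=A+B$. Here $A$ and $B$ are symmetric polytopes whose spans meet only in $0$, with $\dim A\ge2$ and $\dim B\ge1$. Then $B$ is a segment, $A$ is a cross-polytope, and $E$ is a $k$-web with $k=\dim A$.
\end{lemma}

\begin{proof}
The vertices of $A+B$ are the sums $x+y$ of a vertex of $A$ and a vertex of $B$. Let $E(x,y)$ consist of the two edges with molecules $y+x$ and $y-x$. As $x$ and $y$ run over the vertices up to sign, these pairs partition $E$. For vertices $x'\ne\pm x$ of $A$, the identity
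\[
(y+x)+(y-x)=(y+x')+(y-x')
\]
relates the molecules of four distinct edges. No point can be an endpoint of exactly one of them, so $E(x,y)\cup E(x',y)$ is a $4$-cycle. Comparing coefficients at its vertices shows that its edges have equal length.

Suppose that $B$ has a vertex $y'\ne\pm y$. Then $E(x,y)\cup E(x',y)$ and $E(x,y')\cup E(x',y')$ are edge-disjoint $4$-cycles. The vectors $x$ and $x'$ are linearly independent, have sum zero, and are supported on the vertex set of each cycle. So the cycles have three vertices in common. But each cycle uses two of the three pairs formed by these vertices, which forces a common edge. This contradiction shows that $B=[-y,y]$.

Let $A$ have $2k$ vertices. Then $E$ splits into $k\ge2$ pairs, any two of which form a $4$-cycle, and all its edges have the same length $\ell$. If one pair is a path from $a$ to $b$, then so is every pair, and $E$ is a $k$-web. Otherwise each pair consists of two disjoint edges. Then $2\ell y=\delta_a+\delta_{a'}-\delta_b-\delta_{b'}$ for four distinct points, and each pair matches $\{a,a'\}$ with $\{b,b'\}$. There are only two such matchings, so $k=2$ and $E$ is again a $k$-web. By \eqref{eq:web}, $\dim(A+B)=k+1$. Thus $A$ has dimension $k$ and $2k$ vertices, so it is a cross-polytope.
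\end{proof}

\subsection{Hanner polytopes}

Hanner polytopes are those built from segments by repeated $\ell_1$- and $\ell_\infty$-sums; we consider them up to linear maps. The \emph{blocks} of a graph are its bridges and its maximal $2$-connected subgraphs.

\begin{theorem}[\cite{AFGZ}]\label{th:hanner}
Let $M$ be a metric space with $n+1$ points.
\begin{itemize}
\item[a)] For $n\ge3$, $\FF(M)$ is isometric to an $\ell_\infty$-sum of two non-zero spaces if and only if $G(M)$ is an $(n-1)$-web. The summands are then $\ell_1^{n-1}$ and $\RR$.
\item[b)] $B_{\FF(M)}$ is a Hanner polytope if and only if each block of $G(M)$ is a single edge or a web.
\end{itemize}
\end{theorem}

Since $M$ is recovered by gluing its blocks, the condition in b) says, in the language of \cite{AFGZ}, that $M$ is a $\diamond$-sum of spiderwebs.

\begin{proof}
Part a) follows from \eqref{eq:web} and from Lemma~\ref{lem:web} applied to the set of all edges.

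For b), suppose that $B_{\FF(M)}$ is a Hanner polytope. A parallelogram is an $\ell_1$-sum of two segments. So we can write $B_{\FF(M)}=\conv(Q_1,\dots,Q_s)$, where the spans of the $Q_r$ form a direct sum and each $Q_r$ is a segment or an $\ell_\infty$-sum of dimension at least $3$. The edges of $G(M)$ split accordingly into sets $E_r$ with $Q_r=\conv\{\pm m_e:e\in E_r\}$. By Lemma~\ref{lem:web}, each $E_r$ is a single edge or a web, and so it lies in one block. On the other hand, the relation among the molecules of a cycle splits along the direct sum, while every proper subset of them is independent. So each cycle, and hence each block, lies in one $E_r$. The $E_r$ are therefore the blocks.

Conversely, spanning trees of the blocks combine into a spanning tree of $G(M)$. Hence the spans of the molecules of the blocks form a direct sum. If each block is an edge or a web, then $B_{\FF(M)}$ is an $\ell_1$-sum of segments and bodies of the form \eqref{eq:web}, so it is a Hanner polytope.
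\end{proof}

\begin{remark}
A proof of the symmetric Mahler conjecture, with equality exactly for Hanner polytopes, has been announced in \cite{OAI}. Nothing above depends on it. Granting that result, $\PP(M)\ge4^n/n!$ for every $M$ with $n+1$ points, and Theorem~\ref{th:hanner}\,b) lists the cases of equality.
\end{remark}

\end{document}
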